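# A short proof of Kustin's theorem on two sequences and a matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kustin found the minimal free resolution of the ideal $I_1(uX)+I_1(Xv)+I_1(vu-\operatorname{Adj}X)$, and so proved Vasconcelos' conjecture that it is a perfect Gorenstein ideal of grade $2n$. We give a short proof of both results, over any noetherian base ring and uniformly in $n\ge2$. We place the Koszul complexes of Kustin's construction in a single exterior algebra in which $\det X$ is inverted. The maps between them are then built from $\det X$ and one further operator. Exactness follows by taking leading terms, and the Gorenstein property follows from an explicit pairing.

## 1. Introduction

Let $k$ be a nonzero commutative noetherian ring and let $n\ge 2$. Let $u$, $X=(x_{ij})$ and $v$ be matrices of indeterminates of sizes $1\times n$, $n\times n$ and $n\times1$. Put
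$$R=k[u,X,v],\qquad H=I_1(uX)+I_1(Xv)+I_1(vu-\operatorname{Adj}X),$$
where $I_1$ denotes the ideal generated by the entries of a matrix.

Fix positive rational numbers $\lambda,\mu$ with $\lambda+\mu=n-1$. Grade $R$ by $\deg x_{ij}=1$, $\deg u_i=\lambda$, $\deg v_j=\mu$. We call this the *internal degree*. Let $\mathfrak m$ be the ideal generated by all the variables. A graded free resolution is *minimal* if its differential vanishes modulo $\mathfrak m$. Set
$$c_{s,t}=\binom ns\binom nt-\mathbf 1_{s=1}\binom n{t-1}-\mathbf 1_{s=n-1}\binom n{t+1}.$$

**Theorem (Kustin).**

**(a)** *$H$ is a perfect Gorenstein ideal of grade $2n$. That is, $\operatorname{grade}H=\operatorname{pd}_RR/H=2n$ and $\operatorname{Ext}^{2n}_R(R/H,R)\cong R/H$.*

**(b)** *$R/H$ has a minimal graded free resolution $M$ of length $2n$, defined over $\mathbb Z$. Its differential is given by formula (5) below, and its basis elements are counted by the following table. In the last row, $j=1$ is counted twice when $n=2$.*

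| indices | homological degree | internal degree | number |
|---|---|---|---|
| $0<s,t<n$ | $s+t-1$ | $s\lambda+t\mu$ | $\binom ns\binom nt$ |
| $0<s,t<n$ | $s+t+1$ | $s\lambda+t\mu+n$ | $\binom ns\binom nt$ |
| $0<s<n,\ 0\le t\le n$ | $s+t$ | $s(\lambda+1)+t\mu$ | $c_{s,t}$ |
| $0<s<n,\ 0\le t\le n$ | $s+t$ | $s(\mu+1)+t\lambda$ | $c_{s,t}$ |
| $j=0,\,1,\,n-1,\,n$ | $2j$ | $jn$ | $1$ |

### Previous work

Vasconcelos conjectured (a) in [V, Conjecture 3.3.1]. Kustin proved the theorem in [K1], and later studied rectangular matrices in [K2]. I know of no simpler proof of the full theorem in the literature than that of [K1]. That proof joins four Koszul complexes by maps made from minors of $X$, and has four steps.

1. The identity $d^2=0$ is checked in four cases of sixteen terms each.
2. A minimal complex is extracted, with a separate treatment of $n=2$.
3. Exactness is proved by the acyclicity lemma and induction on $n$. The inductive step requires sixteen calculations, of which four are printed.
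4. Part (a) is deduced from the Buchsbaum–Eisenbud exactness criterion and a computation of the last map of the minimal complex.

Part (a) can also be approached through invariant theory. Over an algebraically closed field, the fundamental theorems identify $R/H$ with the ring of $SL_{n-1}$-invariants of $n$ vectors and $n$ covectors. This ring is Cohen–Macaulay by Hochster–Roberts [HR] in characteristic zero; for positive characteristic see Hashimoto [Ha] and Lakshmibai–Shukla [LS]. That route uses substantial theory and does not give the resolution.

### What is new

The idea of joining these four Koszul complexes, and then removing a split exact subcomplex, is Kustin's. The new ingredients are the following.

- Formula (3) defines the differential in a way that makes $d^2=0$ immediate.
- Exactness is proved directly by a leading-term argument, with no acyclicity criterion and no induction on $n$.
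- An explicit self-duality gives the grade, perfection and the Gorenstein property together, without reference to the minimal resolution.

The minimal resolution is then read off from a three-term complex by the standard method of Gaussian elimination.

No result of [K1] is used. Besides Laplace expansion and basic homological algebra, we use two textbook facts.

- The Koszul complex of a regular sequence has no homology in positive degrees [BH, Corollary 1.6.14].
- For a proper ideal $I$ of a noetherian ring $R$, the grade of $I$ is the least $i$ with $\operatorname{Ext}^i_R(R/I,R)\neq0$ [BH, Theorem 1.2.5].

## 2. The complex

Put $\delta=\det X$. It is a nonzerodivisor, since its lexicographic leading coefficient is $\pm1$. So $R\subset R[\delta^{-1}]$.

Let $E$ be the exterior algebra over $R[\delta^{-1}]$ on generators $a_1,\dots,a_n,b_1,\dots,b_n$. Each linear form on $E_1$ extends to an odd derivation of $E$, called a *contraction*. Contractions square to zero and anticommute with each other. Let $\partial$ be the contraction with
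$$\partial a_i=u_i,\qquad \partial b_j=v_j.$$
Put
$$a'_j=\sum_i x_{ij}a_i,\qquad b'_i=\sum_j x_{ij}b_j,$$
so that $\partial a'_j=(uX)_j$ and $\partial b'_i=(Xv)_i$. Each of $(a,b)$, $(a',b)$, $(a,b')$ is a basis of $E_1$. These bases generate three $R$-subalgebras of $E$:
$$K=\textstyle\bigwedge_R(a,b),\qquad A=\bigwedge_R(a',b),\qquad B=\bigwedge_R(a,b').$$
With the differential $\partial$, they are the Koszul complexes over $R$ on $(u,v)$, $(uX,v)$ and $(u,Xv)$.

Each of $K,A,B$ has an $R$-basis of monomials in its generators. A superscript $(s,t)$ denotes the span of the monomials with $s$ factors of type $a$ or $a'$ and $t$ factors of type $b$ or $b'$.

For $I\subset[n]=\{1,\dots,n\}$, write $a_I$ for the ordered product of the $a_i$ with $i\in I$, and similarly for the other generators. Expanding a product and using Laplace expansion gives
$$a'_J=\sum_{|I|=|J|}\det(X_{I,J})\,a_I,\qquad \delta a_I=\sum_{|J|=|I|}\pm\det(X_{I^c,J^c})\,a'_J. \tag{1}$$
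The same holds for $b,b'$ with $X$ transposed. Hence
$$\delta K\subset A\subset K,\qquad \delta K\subset B\subset K.$$

Let $a_i^*,b_j^*$ be the contractions dual to the basis $(a,b)$. Put
$$a_j'^*=\sum_i(X^{-1})_{ji}\,a_i^*,\qquad b_i'^*=\sum_j(X^{-1})_{ji}\,b_j^*.$$
Then $(a'^*,b^*)$ is dual to $(a',b)$, and $(a^*,b'^*)$ is dual to $(a,b')$. The key operator is
$$\omega=\sum_{i,j}(X^{-1})_{ji}\,b_j^*a_i^*=\sum_j b_j^*a_j'^*=\sum_i b_i'^*a_i^*. \tag{2}$$
It lowers exterior degree by $2$ and commutes with $\partial$. The last two expressions show that $\omega$ preserves $A$ and $B$, and acts on each by a matrix of integers. In particular $\delta\omega K=\omega\delta K\subset A\cap B$.

We may therefore define
$$F_r=K_{r+1}\oplus A_r\oplus B_r\oplus K_{r-1}\qquad(-1\le r\le 2n+1)$$
and $d=D+N\colon F_r\to F_{r-1}$ by
$$\boxed{\begin{aligned}D(p,f,g,q)&=(-\partial p,\ \partial f,\ \partial g,\ -\partial q),\\ N(p,f,g,q)&=(y,\ \delta w,\ \delta w,\ \omega y),\qquad y=f-g,\quad w=q-\omega p.\end{aligned}} \tag{3}$$

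Clearly $D^2=0$. We have $DN+ND=0$ because $\delta$ and $\omega$ commute with $\partial$. Finally $N^2=0$, because the expressions $f-g$ and $q-\omega p$ both vanish on the image of $N$. Thus **$(F,d)$ is a complex** of finitely generated free $R$-modules.

Give $a_i$ and $b_j$ the internal degrees $\lambda$ and $\mu$. Then $\partial,\delta,\omega$ have degrees $0,n,-n$. So $d$ preserves internal degree once we raise all degrees in the fourth summand of $F$ by $n$.

## 3. The homology of $F$

**Lemma 1.** *The complexes $K$, $A$ and $B$ have no homology in positive degrees.*

*Proof.* For $K$ this holds because $(u,v)$ is a regular sequence.

Regard $B$ as the exterior algebra on $a,b'$. Give weight $1$ to the $x_{ii}$ and the $b'_i$, and weight $0$ to the other variables and the $a_i$. Then $\partial=\partial_0+\partial_1$, where $\partial_0$ preserves weight and $\partial_1$ lowers it. Here $\partial_0$ is the Koszul differential of
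$$u_1,\dots,u_n,\ x_{11}v_1,\dots,x_{nn}v_n.$$
These are monomials in disjoint sets of variables, so they form a regular sequence.

Let $z\in B_r$ be a cycle with $r>0$. Its top-weight part is a $\partial_0$-cycle, so it equals $\partial_0z'$ for some $z'$ of the same weight. The cycle $z-\partial z'$ involves only lower weights. Repeating this shows that $z$ is a boundary. The argument for $A$ is symmetric. ∎

**Proposition 2.** *$H_r(F)=0$ for $r\ne0$, and $H_0(F)\cong R/H$.*

*Proof.* **The case $r\ge1$.** Grade $F$ by the total degree of the coefficients in the variables $u,v$, and call this the $uv$-degree. The map $D$ raises it by one, and $N$ preserves it. By Lemma 1,
$$H_r(F,D)=H_{r-1}(K).$$
This is $R/(u,v)$ for $r=1$ and zero for $r>1$. In either case it vanishes in positive $uv$-degrees.

Let $z\in F_r$ be a $d$-cycle whose top part $z_e$ has $uv$-degree $e>0$. Then $Dz_e=0$, so $z_e=Dz'$ with $z'$ of $uv$-degree $e-1$. The cycle
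$$z-dz'=(z-z_e)-Nz'$$
involves only $uv$-degrees less than $e$. So every homology class is represented by a cycle $z=(p,f,g,q)$ of $uv$-degree $0$.

For such a cycle, $Dz$ and $Nz$ lie in different $uv$-degrees, so both vanish. By Lemma 1, $p,f,g$ are $\partial$-boundaries. They have $uv$-degree $0$, so they are zero. Now $Nz=0$ gives $\delta q=0$, and hence $z=0$.

**The case $r=-1$.** The map $d\colon F_0\to F_{-1}=R$ sends $(p,f,g,0)$ to $f-g-\partial p$. It is onto.

**The case $r=0$.** Write $p\in K_1$ as $p_a+p_b$, with $p_a\in K^{1,0}$ and $p_b\in K^{0,1}$. On the cycles in $F_0$ define
$$\varepsilon(p,f,g,0)=f-\partial p_b=g+\partial p_a\in R.$$
This map is onto, since $\varepsilon(0,1,1,0)=1$. A cycle in its kernel equals $d(0,p_b,-p_a,0)$. Therefore $H_0(F)\cong R/\varepsilon(dF_1)$.

We evaluate $\varepsilon d$ on the basis of $F_1=K_2\oplus A_1\oplus B_1\oplus K_0$.

| $z$ | $dz$ | $\varepsilon(dz)$ |
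|---|---|---|
| $a_ib_j\in K_2$ | $(v_ja_i-u_ib_j,\ -(\operatorname{Adj}X)_{ji},\ -(\operatorname{Adj}X)_{ji},\ 0)$ | $(vu-\operatorname{Adj}X)_{ji}$ |
| $a_ia_j,\ b_ib_j\in K_2$ | $(-\partial z,0,0,0)$ | $0$ |
| $a'_j\in A_1$ | $(a'_j,(uX)_j,0,0)$ | $(uX)_j$ |
| $b_j\in A_1$ | $(b_j,v_j,0,0)$ | $0$ |
| $b'_i\in B_1$ | $(-b'_i,0,(Xv)_i,0)$ | $(Xv)_i$ |
| $a_i\in B_1$ | $(-a_i,0,u_i,0)$ | $0$ |
| $1\in K_0$ | $(0,\delta,\delta,0)$ | $\delta$ |

Finally $\delta\in H$, because $\delta\cdot\mathrm{Id}=(Xv)u-X(vu-\operatorname{Adj}X)$. So $\varepsilon(dF_1)=H$. ∎

## 4. Self-duality and the proof of (a)

For $\xi,\eta\in E$, let $\langle \xi,\eta\rangle$ be the coefficient of $a_{[n]}b_{[n]}$ in $\xi\eta$. This is a perfect $R$-valued pairing on $K$. Since $a'_{[n]}=\delta a_{[n]}$ and $b'_{[n]}=\delta b_{[n]}$, the form $\delta^{-1}\langle\ ,\ \rangle$ is a perfect $R$-valued pairing on each of $A$ and $B$.

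Let $\theta$ be a contraction, $\xi\in E_i$ and $\eta\in E_{2n+1-i}$. Applying $\theta$ to $\xi\eta=0$ gives
$$\langle\theta \xi,\eta\rangle=(-1)^{i+1}\langle \xi,\theta \eta\rangle. \tag{4}$$
Using (4) twice, and the fact that contractions anticommute, we see that $\omega$ is self-adjoint for $\langle\ ,\ \rangle$.

For $z=(p,f,g,q)\in F_r$ and $\tilde z=(\tilde p,\tilde f,\tilde g,\tilde q)\in F_{2n-r}$, put
$$[z,\tilde z]=\delta^{-1}\langle f,\tilde f\rangle-\delta^{-1}\langle g,\tilde g\rangle+(-1)^r\bigl(\langle p,\tilde q\rangle-\langle q,\tilde p\rangle\bigr).$$
This is a perfect pairing $F_r\times F_{2n-r}\to R$.

Now take $z\in F_r$ and $\tilde z\in F_{2n+1-r}$. Applying (4) to each of the four terms gives
$$[Dz,\tilde z]=(-1)^{r+1}[z,D\tilde z].$$
With $y,w$ and $\tilde y,\tilde w$ as in (3), the self-adjointness of $\omega$ gives
$$[Nz,\tilde z]=\langle w,\tilde y\rangle+(-1)^{r+1}\langle y,\tilde w\rangle,\qquad [z,N\tilde z]=\langle y,\tilde w\rangle+(-1)^{r+1}\langle w,\tilde y\rangle.$$
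Hence $[dz,\tilde z]=(-1)^{r+1}[z,d\tilde z]$. So the pairing identifies $F_r$ with $\operatorname{Hom}_R(F_{2n-r},R)$ and, up to sign, $d$ with its transpose.

**Proof of (a).** The surjection $F_0\to F_{-1}=R$ splits. By Proposition 2, $F$ is therefore the direct sum of the complex $R\xrightarrow{1}R$ and a projective resolution of $R/H$. Consequently
$$\operatorname{Ext}^i_R(R/H,R)\cong H^i(\operatorname{Hom}_R(F,R))\cong H_{2n-i}(F)\cong\begin{cases}R/H,&i=2n,\\0,&i\ne2n.\end{cases}$$
The ideal $H\subset\mathfrak m$ is proper, so $\operatorname{grade}H=2n\le\operatorname{pd}R/H$. The last map $F_{2n+1}\to F_{2n}$ is, up to sign, the transpose of $F_0\to F_{-1}$. It is thus split injective, and $\operatorname{pd}R/H\le2n$. ∎

## 5. The minimal resolution: proof of (b)

### Step 1. Reduction modulo $\mathfrak m$

A bar denotes reduction modulo $\mathfrak m$. The monomial bases identify $F$ with $R\otimes_k\bar F$. Write $P^{s,t}$ and $Q^{s,t}$ for the copies of $\bar K^{s,t}$ in the first and fourth summands of $\bar F$.

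By (1), the inclusion $A^{s,t}\to K^{s,t}$ is given by minors of size $s$. So it is an isomorphism for $s=0$, and vanishes modulo $\mathfrak m$ otherwise. Likewise $\delta\colon K^{s,t}\to A^{s,t}$ is an isomorphism for $s=n$, and vanishes modulo $\mathfrak m$ otherwise. The symmetric statements hold for $B$.

Since $\bar D=0$, the only nonzero components of $\bar d$ are the following arrows. The last column gives the map up to sign.
$$\begin{array}{lllll}
\text{(i)}&\bar A^{0,t}\to P^{0,t},&\bar B^{t,0}\to P^{t,0}&(0\le t\le n)&\text{inclusion}\\
\text{(ii)}&\bar A^{1,t}\to Q^{0,t-1},&\bar B^{t,1}\to Q^{t-1,0}&(0<t\le n)&\text{inclusion}\circ\omega\\
\text{(iii)}&P^{n,t+1}\to\bar A^{n-1,t},&P^{t+1,n}\to\bar B^{t,n-1}&(0\le t<n)&\omega\circ\delta\\
\text{(iv)}&Q^{n,t}\to\bar A^{n,t},&Q^{t,n}\to\bar B^{t,n}&(0\le t\le n)&\delta
\end{array}$$

The arrows (i) and (iv) are isomorphisms. The arrows (ii) are split surjective and the arrows (iii) are split injective. Here are splittings for $A$, up to sign; those for $B$ are symmetric.

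- For (ii), send $b_J$ to $a'_jb_jb_J$, where $j=\min([n]\setminus J)$. By (2), $\omega(a'_jb_jb_J)=b_J$.
- For (iii), note that $\omega(\delta a_{[n]}b_J)=\sum_{j\in J}\pm a'_{[n]\setminus j}b_{J\setminus j}$, where $J\neq\emptyset$. Each monomial in this sum determines $J$. Reading off the coefficient of the monomial with $j=\min J$, for each $J$, gives a left inverse.

Let $T^-$ be the sum of the targets in (i) and (ii), and let $T^+$ be the sum of the sources in (iii) and (iv). Each $P^{s,t}$ or $Q^{s,t}$ with an index equal to $0$ or $n$ lies in exactly one of $T^-$ and $T^+$. It meets exactly one arrow, except for the four rank-one *corners*
$$P^{0,0},\quad Q^{0,0},\quad P^{n,n},\quad Q^{n,n},$$
each of which meets one arrow for $A$ and one for $B$.

Thus $\bar F$ is the direct sum of
$$G=\bigoplus_{0<s,t<n}(P^{s,t}\oplus Q^{s,t}),$$
on which the differential is zero, and a three-term complex
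$$T^+\xrightarrow{\ \alpha\ }\bar A\oplus\bar B\xrightarrow{\ \beta\ }T^-.$$

Each $\bar A^{s,t}$ or $\bar B^{s,t}$ is the source of at most one arrow and the target of at most one arrow. So the splittings above assemble into homogeneous maps $\sigma$ and $\rho$ with $\beta\sigma=1$ and $\rho\alpha=1$. At the corners we use the arrow for $A$. Since $\beta\alpha=0$, we get
$$\bar A\oplus\bar B=\alpha T^+\oplus C\oplus\sigma T^-,\qquad C=\ker\beta\cap\ker\rho.$$
This decomposition comes by base change from the case $k=\mathbb Z$, so its summands are graded free $k$-modules.

### Step 2. Cancellation

Write $F=M\oplus U\oplus V$, where
$$M=R\otimes_k(G\oplus C),\qquad U=R\otimes_k(T^+\oplus\sigma T^-),\qquad V=R\otimes_k(\alpha T^+\oplus T^-).$$
Write $d_{VU}\colon U\to V$, and so on, for the blocks of $d$. By Step 1, $\bar d$ vanishes on $\bar M$ and maps $\bar U$ isomorphically onto $\bar V$. Let $h\colon V\to U$ be the $R$-linear extension of the inverse isomorphism. It is $\rho$ on $\alpha T^+$ and $\sigma$ on $T^-$.

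The endomorphism $\nu=1-hd_{VU}$ of $U$ preserves internal degree and has entries in $\mathfrak m$. It is nilpotent, because $U$ is finitely generated and all the variables have positive degree. Hence $d_{VU}$ is invertible, and its inverse is the finite sum $\sum_{\ell\ge0}\nu^\ell h$.

It follows that $d$ is injective on $U$ and that $F=M\oplus U\oplus dU$. The subcomplex $U\oplus dU$ is exact, so the quotient $F/(U\oplus dU)\cong M$ has the same homology as $F$.

For $z\in M$, the element $dz-d(d_{VU}^{-1}d_{VM}z)$ has no $V$-component. Its $M$-component therefore gives the differential of the quotient:
$$\boxed{\,m=d_{MM}-\sum_{\ell\ge0}d_{MU}\,(1-hd_{VU})^\ell\,h\,d_{VM}.\,} \tag{5}$$
Both $d_{MM}$ and $d_{VM}$ vanish modulo $\mathfrak m$, so $m$ does too. Also $M_{-1}=0$, since $\bar F_{-1}=P^{0,0}\subset T^-$. By Proposition 2, $(M,m)$ is a minimal graded free resolution of $R/H$. All the maps used are defined over $\mathbb Z$.

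### Step 3. Counting

The module $G$ gives the first two rows of the table in the theorem.

To count $C$, subtract, for each arrow in (i)–(iv), the rank of its $P$- or $Q$-end from the rank of its other end. For each of $\bar A^{s,t}$ and $\bar B^{t,s}$, this leaves $0$ if $s\in\{0,n\}$ and $c_{s,t}$ if $0<s<n$. This gives the third and fourth rows.

The four corners have been subtracted twice. We must therefore restore one basis element in the degrees of $\bar B^{j,j}$ for each of $j=0,1,n-1,n$. That piece has homological degree $2j$ and internal degree $j(\lambda+\mu+1)=jn$. This gives the last row, and the table shows that $M$ has length $2n$. ∎

**Remark.** A graded comparison map between two minimal resolutions of $R/H$ induces an isomorphism on $\operatorname{Tor}^R(R/H,k)$. It is thus an isomorphism modulo $\mathfrak m$, and hence an isomorphism by the graded Nakayama lemma. So $M$ is isomorphic to Kustin's minimal resolution. For $n=2,3,4$ the table gives the ranks
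$$(1,4,6,4,1),\qquad(1,15,35,42,35,15,1),\qquad(1,24,91,172,208,172,91,24,1),$$
in agreement with [K1, §3].
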